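# Percentile queries are undecidable under discounting or against an adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two decidability problems in multi-objective probabilistic synthesis. First, exact percentile queries for the discounted sum in finite Markov decision processes are undecidable. This holds for every fixed rational discount factor that is not the reciprocal of an integer, and the problem is decidable for the remaining factors. One constraint suffices if the probability bound is strict or if strategies have finite memory. Second, achievability in turn-based stochastic games with several reachability objectives is undecidable. Three objectives suffice in stopping games, where two are known to be decidable. We also prove undecidability for multi-dimensional discounted-sum games and for the conditional value-at-risk of a discounted cost.

## 1. Introduction

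All Markov decision processes (MDPs) and games are finite, have rational data, and have perfect information. Strategies may use randomization and unbounded memory unless stated otherwise. A run with weights $d_1,d_2,\dots$ has discounted sum $Z=\sum_{t\ge1}\lambda^td_t$. With vector weights we write $Z_1,Z_2,\dots$ for the components.

### Previous results

**Percentile queries.** Randour, Raskin and Sankur [1] ask whether one strategy satisfies several constraints $\mathbb P[f_i\ge v_i]\ge\alpha_i$, extending the multi-objective model checking of Etessami et al. [2]. They determine decidability for all their payoff functions except the discounted sum. For that payoff they solve a gap version. They also show that the exact problem is at least as hard as the target discounted-sum problem, whose decidability is open [3].

Bertrand et al. [4] (September 2026) still list exact percentile queries as open. They compute $\mathbb P[Z=v]$ in Markov chains, and its supremum over finite-memory strategies in MDPs and games. They leave the unrestricted supremum open. The single-constraint threshold problem goes back at least to White [5].

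**Multi-objective stochastic games.** Here Eve seeks one strategy that ensures $\mathbb P[\Diamond T_i]\ge\alpha_i$ for all $i$, against every strategy of an adversary, Adam. Chen et al. [6] proved PSPACE-hardness, and undecidability when strategies are required to be deterministic. They left the general problem open.

Brenguier and Forejt [7] proved decidability for two objectives in *stopping* games, where a terminal state is reached almost surely under all strategies. Ashok et al. [8] approximate the Pareto frontier. Graf, Lin and Majumdar [9] (February 2026) prove NEXPTIME-hardness for Boolean combinations of objectives, and report that decidability remains open.

**Conditional value-at-risk.** For a cost $Z$, the mean of the worst $\tau$-fraction of outcomes is [10]
$$\mathrm{CVaR}_\tau(Z)=\min_r\{r+\tau^{-1}\mathbb E(Z-r)^+\}.$$
Its optimum can be approximated for discounted sums (see [11]). For undiscounted integer weights, the exact problem is at least as hard as the Positivity problem for linear recurrences [12].

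### New results

**Theorem 1.** Fix a rational $\lambda\in(0,1)$ such that $1/\lambda$ is not an integer. For each condition below, it is undecidable whether a given MDP, with given thresholds, has a strategy satisfying it.

- **(a)** $\mathbb P[Z_i\ge v_i]=1$ for $i=1,2,3$.
- **(b)** $\mathbb P[Z_i\ge v_i]\ge\alpha_i$ for $i=1,2$.
- **(c)** $\mathbb P[Z\ge v]>\alpha$.
- **(d)** The strategy has finite memory and $\mathbb P[Z\ge v]\ge\alpha$.
- **(e)** $\mathbb P[Z=v]>1/2$.

It is also undecidable who wins a non-stochastic two-player game with objective $\bigwedge_{i=1}^3Z_i\ge v_i$. If $1/\lambda$ is an integer, all these problems are decidable.

Parts (a) and (b) are instances of the problem exactly as posed in [1]. The decidable case follows from known results.

**Theorem 2.** Achievability in turn-based stochastic games is undecidable, already for stopping games with three reachability objectives whose targets are terminal states.

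By [7], the number three is optimal for stopping games.

**Theorem 3.** Fix any rational $\lambda\in(0,1)$. It is undecidable whether a given MDP has a strategy with $\mathrm{CVaR}_{2/3}(Z)<v$, for a given $v$.

We do not settle the target discounted-sum problem. Nor do we settle two small cases of percentile queries with unrestricted strategies: two almost-sure constraints, and a single non-strict constraint.

### The idea

The distance to a threshold, rescaled at each step, acts as a real-valued register. If $1/\lambda$ is not an integer, a player can steer this register so that it encodes any chosen finite word. To keep it bounded, the player must then replay that word on every random branch. A fully informed player can thus be made to act blindly, and this simulates a probabilistic automaton. Sections 2–5 develop this idea. Section 6 obtains the almost-sure result by measuring how fast a register can be written.

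The register itself is standard [3, 5]. The digit selection in Lemma 1 is that of rational-base numeration [13]. Strategies that carry a vector of promised payoffs appear in [6].

## 2. Writing a word into a threshold

Weights can be scaled and negated. So we allow rational weights, and use $Z\le v$ in place of $Z\ge v$ when convenient.

An instance with discount $\lambda^\ell$ becomes an equivalent instance with discount $\lambda$ if each step is replaced by $\ell$ steps, the last of which carries the weight. We may therefore replace $\lambda$ by a large power, depending on the instance.

Let $\Sigma$ be a nonempty finite alphabet and $\#$ an additional end marker. Write $\lambda=p/q$ in lowest terms and $\beta=1/\lambda$, and assume $\beta\ge4|\Sigma|+6$. The hypothesis of Theorem 1 is that $p\ge2$. Put
$$D=\{0,\dots,q-1\},\qquad X=\frac{q-1}{\beta-1},\qquad I=[0,X],\qquad J=(-1,X+1).$$
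Then $p\le X<2p$.

Given $x_0$ and weights $d_1,d_2,\dots$, which we also call *digits*, define the *register* by
$$x_t=\beta x_{t-1}-d_t,\qquad\text{so that}\qquad \lambda^tx_t=x_0-\sum_{j\le t}\lambda^jd_j .$$
For digits from a finite set, $Z=x_0$ if and only if the register is bounded. Since $\beta I=[0,X+q-1]$ and $X\ge1$, we have
$$I=\bigcup_{d\in D}\lambda(I+d).\tag{1}$$
So from any point of $I$, suitable digits in $D$ keep the register in $I$ forever. The discounted sums of sequences over $D$ form exactly the set $I$.

**Lemma 1.** After $n\ge1$ integer digits, the register lies in $\beta^nx_0+p^{1-n}\mathbb Z$. Every point of this set that lies in $I$ can be reached with $x_1,\dots,x_n\in I$, using an integer $d_1\in[\beta x_0-X,\beta x_0]$ and digits $d_2,\dots,d_n\in D$.

*Proof.* The first claim follows from $x_n=\beta^nx_0-\sum_j\beta^{n-j}d_j$.

For the second, work backwards. Suppose $t\ge2$ and $x_t=\beta^tx_0+kp^{1-t}\in I$. Choose $d_t\in D$ with $q\mid k+d_tp^{t-1}$. Then
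$$x_{t-1}=\lambda(x_t+d_t)=\beta^{t-1}x_0+p^{2-t}\,\frac{k+d_tp^{t-1}}q$$
has the same form, and lies in $I$ by (1). Finally put $d_1=\beta x_0-x_1$. ∎

Give the symbols $a\in\Sigma\cup\{\#\}$ distinct digits $d_a$ from $4p,8p,\dots,4p(|\Sigma|+1)$. These digits are at most $q-2$, and any two differ by more than the length of $J$. So for each $x$, at most one symbol $a$ satisfies $\beta x-d_a\in J$.

Say that $x$ *spells* $u\in\Sigma^*$ if, from $x_0=x$, the digits of $u\#$ give $x_1,\dots,x_{|u|+1}\in J$. **Each real number spells at most one word.**

Let $B=\lambda(q-1-1/p)\in I$.

**Lemma 2.** For every $u\in\Sigma^*$ there is an interval $I_u\subseteq I$ of positive length from which the digits of $u\#$ keep the register in $I$. If $p\ge2$, then moreover:

1. Some nonempty sequence over $D$ leads from $B$ into $I_u$ and keeps the register in $I$.
2. $B$ is not the discounted sum of an ultimately periodic integer sequence. In particular, integer digits never lead from $B$ to $0$.

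*Proof.* Let $I_u$ be the preimage of $I$ under the updates for $u\#$, and apply (1).

For large $n$, the set $\beta^nB+p^{1-n}\mathbb Z$ meets $I_u$. Lemma 1 then gives item 1, since $X\le\beta B\le q-1$.

For an ultimately periodic integer sequence, the denominator of $\beta Z$ divides some $q^i(q^j-p^j)$, so it is coprime to $p$. The denominator of $\beta B$ is $p$. This gives item 2. ∎

## 3. The basic MDP

A probabilistic automaton $\mathcal A$ has a finite state set $Q$, an initial state $s_0$, accepting states $F$, and rational transition probabilities $\delta(s,a,s')$ for $a\in\Sigma$. Let $\mathrm{Acc}_s(u)$ be the probability of ending in $F$ when $u$ is read from $s$.

Call $\mathcal A$ *positive* if $\mathrm{Acc}_{s_0}(u)>1/2$ for some word $u$, and *negative* otherwise. It is undecidable whether a given automaton is positive [14, 15].

We define an MDP $N$ with states $Q\cup\{\mathsf{write},\mathsf{end}\}$, and again write $\delta$ for its transitions. Each state–action pair has a digit $d$ and a *bonus* $b$. The bonus is $0$ unless specified.

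- At $\mathsf{write}$, each $d\in D$ gives two actions with digit $d$. One stays at $\mathsf{write}$ and the other goes to $s_0$.
- At $s\in Q$, action $a\in\Sigma$ has digit $d_a$ and moves as $\mathcal A$ does. Action $\#$ has digit $d_\#$ and goes to $\mathsf{end}$. Its bonus is $+1$ if $s\in F$ and $-1$ otherwise.
- At $\mathsf{end}$, each $d\in D$ gives a loop with digit $d$.

Consider a step from state $s$ that changes the register from $x$ to $x'=\beta x-d$. Call it a *misread* if $s\in Q$ and $x'\notin J$. Let $m=1$ for a misread and $m=0$ otherwise.

For a parameter $\nu\in(0,1)$, define
$$G_s(x)=\begin{cases}\nu^{|u|}\,(2\,\mathrm{Acc}_s(u)-1)&\text{if }s\in Q\text{ and }x\text{ spells }u,\\0&\text{otherwise.}\end{cases}$$
Thus $|G_s(x)|\le1$.

**Lemma 3.**

1. Suppose $\mathcal A$ is negative. Then every step satisfies
$$b+\nu\sum_{s'}\delta(s,a,s')G_{s'}(x')\le G_s(x)+2m.\tag{2}$$
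From $\mathsf{write}$ or $s_0$, with any initial register, every strategy satisfies
$$\mathbb E\sum_{t\ge1}\nu^t(b_t-2m_t)\le0.\tag{3}$$
2. Suppose $\mathcal A$ is positive. From $s_0$, with a suitable initial register, there is an *honest sequence*: a fixed infinite sequence of actions that keeps the register in $I$, has $\mathbb Eb_t>0$ for one $t$, and has $b_t=0$ for all other $t$. If $p\ge2$, there is also an honest sequence from $\mathsf{write}$ with initial register $B$.

The register values along an honest sequence are deterministic.

*Proof.* (1) At $\mathsf{write}$ and $\mathsf{end}$, inequality (2) follows from $G_{s_0}\le0$. For a misread, its left side is at most $1$ and its right side is at least $1$.

In the remaining case $s\in Q$ and $x'\in J$. If $a=\#$, then $x$ spells the empty word and $G_s(x)=b$. If $a\in\Sigma$, then $x$ spells exactly the words $au$ for which $x'$ spells $u$. In both cases (2) is an equality.

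Multiplying (2) at step $t$ by $\nu^t$, taking expectations and summing gives (3).

(2) Choose $u$ with $\mathrm{Acc}_{s_0}(u)>1/2$. Start in $I_u$, or reach it using Lemma 2, entering $s_0$ with the last digit. Play $u\#$, and then keep the register in $I$ using (1). ∎

## 4. Stochastic games: proof of Theorem 2

Given $\mathcal A$, take $\lambda=2/(8|\Sigma|+13)$, $\nu=\lambda^2$ and $\varepsilon=\lambda^2/3$. The game has no discounting, and $\lambda$ is only a parameter of the construction. Adam chooses the actions of $N$. Eve's three objectives force her to keep track of the register, represented by the point $(x,x^2)$ on a parabola.

### 4.1 Payoff vectors

Terminal vertices carry payoffs $(x,z,w)\in\mathbb Q^3$. Such a vector has three *costs*
$$c_1=z,\qquad c_2=z-2Xx,\qquad c_3=w,$$
which determine it. Write $v\preceq v'$ if $c_i(v)\le c_i(v')$ for all $i$. Eve's goal is to ensure, against every strategy of Adam,
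$$\mathbb E[\text{payoff}]\preceq(B,B^2,0).\tag{4}$$

In a stopping game, (4) is equivalent to three reachability constraints. Let $C$ bound the absolute costs of all terminal payoffs and of $(B,B^2,0)$. From a terminal with costs $c_i$, move to a new sink $T_i$ with probability $(C-c_i)/(6C)$, and to a fourth sink with the remaining probability. Then $\mathbb P[\Diamond T_i]=(C-\mathbb Ec_i)/(6C)$.

For $\theta\in I$ and $\mu\ge0$, the function
$$z-2\theta x+\mu w\tag{5}$$
is a nonnegative combination of the costs. It is therefore monotone for $\preceq$.

For an action with digit $d$, let $f=d/(\beta-1)\in I$. We use the local affine coordinates
$$\xi=x-f,\qquad \eta=z-2fx+f^2,$$
and write $[\xi,\eta,w]$ for the corresponding vector. The function $\eta$ is monotone by (5), and
$$z-x^2=\eta-\xi^2,\qquad \beta x-d=f+\beta\xi.\tag{6}$$

### 4.2 The game

A *segment* is a vertex of Eve with two terminal successors. By randomizing, she realizes any point between their payoffs as the expected payoff.

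Let $R=3(X+2)^2$. For each state–action pair of $N$, define three segments in its local coordinates, with $r$ ranging over $[-R,R]$:
$$S_0=\{[r,0,-R]\},\qquad S_1=\{[0,\ r+2\varepsilon b,\ -r]\},\qquad S_2=\{[0,-\beta r,r]\}.$$

Adam owns a vertex for each state $s$ and each state–action pair $(s,a)$ of $N$. Play starts at $\mathsf{write}$.

- At $s$, Adam either stops with payoff $(0,-R,0)$ or chooses an action $a$. In the second case, play moves to $S_1$ or to $(s,a)$, each with probability $1/2$.
- At $(s,a)$, Adam either moves to $S_0$ or continues. In the second case, play moves to $S_2$ with probability $1-2\lambda$, and to each state $s'$ with probability $2\lambda\,\delta(s,a,s')$.

This is a turn-based stopping game. We show that Eve can ensure (4) if and only if $\mathcal A$ is negative.

### 4.3 If $\mathcal A$ is negative, Eve wins

Eve maintains a number $x\in J$, initially $B$, and a vector called her *allowance*. At a vertex $s$ the allowance is $(x,\ x^2+\varepsilon G_s(x),\ 0)$. Initially this is $(B,B^2,0)$. It is always $\succeq(0,-R,0)$, which covers the case that Adam stops.

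Suppose Adam chooses $a$, and put $\kappa=\xi^2+\varepsilon(G_s(x)-b)$. The current allowance is $[\xi,\kappa+\varepsilon b,0]$. Eve uses $r=2\kappa$ in $S_1$, and takes $[2\xi,0,2\kappa]$ as her allowance at $(s,a)$. These two vectors average to the current allowance.

If Adam moves to $S_0$, she uses $r=2\xi$. This gives $[2\xi,0,-R]\preceq[2\xi,0,2\kappa]$.

If he continues, she uses $r=2\kappa/(1-2\lambda)$ in $S_2$. All these values of $r$ lie in $[-R,R]$, since $|\xi|\le X+1$ and $\lambda\le1/10$. We have
$$[2\xi,0,2\kappa]=(1-2\lambda)\,[0,-\beta r,r]+2\lambda\,[\beta\xi,\beta^2\kappa,0].$$
By (6), the last vector is
$$v'=(x',\ x'^2+e,\ 0),\qquad x'=\beta x-d,\quad e=\beta^2\varepsilon\,(G_s(x)-b).$$
Eve must choose her next number so that the average allowance at the successor states is $\preceq v'$.

- If $x'\in J$, she takes $x'$. The required inequality is (2), with $m=0$.
- If $x'\notin J$, she takes the endpoint $\hat x$ of $I$ nearest to $x'$. For $\theta\in\{0,X\}$ we have $(x'-\theta)^2\ge(\hat x-\theta)^2+1$. Also $1+e\ge1/3\ge\varepsilon$. Hence $(\hat x,\hat x^2+\varepsilon,0)\preceq v'$, which suffices.

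Define the allowance at a segment to be the point Eve realizes there, and at a terminal to be its payoff. Under every strategy of Adam, each cost of the allowance is a bounded supermartingale. The game stops almost surely, so (4) holds.

### 4.4 If $\mathcal A$ is positive, Eve loses

Fix any strategy of Eve. For a history $h$, let $v(h)$ be the vector whose $i$-th cost is the supremum, over Adam's strategies, of the expected $i$-th cost when play continues from $h$. These vectors are uniformly bounded, and have three further properties:

- At a segment, $v(h)$ lies on the segment.
- At a vertex of Adam, $v(h)\succeq v(h')$ for each one-step extension $h'$.
- At a chance vertex, $v(h)$ is the average of the successors' vectors, because Adam can optimize separately after each outcome.

Take an honest sequence from $\mathsf{write}$, with register values $\theta_0=B,\theta_1,\ldots\in I$. Define the monotone functions
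$$\Psi_\theta(x,z,w)=z-2\theta x+\theta^2+\beta w .$$

Consider one step of the sequence, with action $a$ and register change $\theta\mapsto\theta'$, after a history ending in $s$. Let $v$ be the vector at $s$ and $v^*$ the vector at $(s,a)$. Let $v'$ be the $\delta$-average of the vectors at the successor states. Adam's two exits give
$$w(v)\ge0,\qquad\eta(v^*)\ge0.$$
His other moves give, for some $P_1\in S_1$ and $P_2\in S_2$,
$$v\succeq\tfrac12P_1+\tfrac12v^*,\qquad v^*\succeq(1-2\lambda)P_2+2\lambda v'.$$

Put $\varphi=\theta-f$, so that $\theta'-f=\beta\varphi$. Define
$$\Lambda_1=\eta-2\varphi\xi+w,\qquad\Lambda_2=\eta-2\beta\varphi\xi+\beta w .$$
Expanding gives
$$\Psi_\theta=\Lambda_1+\varphi^2+(\beta-1)w,\qquad\Psi_{\theta'}=\Lambda_2+\beta^2\varphi^2 .$$
In particular, $\Lambda_1$ and $\Lambda_2$ are affine and monotone by (5). Moreover $\Lambda_1=2\varepsilon b$ on $S_1$, and $\Lambda_2=0$ on $S_2$. Therefore
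$$2\lambda\,\Lambda_2(v')\ \le\ \Lambda_2(v^*)\ \le\ \beta\Lambda_1(v^*)\ \le\ 2\beta\,(\Lambda_1(v)-\varepsilon b).$$
The middle inequality uses $\eta(v^*)\ge0$. Since $w(v)\ge0$, it follows that
$$\Psi_{\theta'}(v')\le\beta^2\,(\Psi_\theta(v)-\varepsilon b).\tag{7}$$

Now run $N$ under the honest sequence. Let $h_t$ be the game history corresponding to its first $t$ steps, and put $\psi_t=\mathbb E\,\Psi_{\theta_t}(v(h_t))$. Iterating (7) gives
$$\lambda^{2t}\psi_t\le\psi_0-\varepsilon\sum_{j\le t}\lambda^{2(j-1)}\,\mathbb Eb_j .$$
The left side tends to $0$, and the sum is eventually a positive constant. So $\psi_0>0$. But (4) would give $\psi_0\le\Psi_B(B,B^2,0)=0$. This proves Theorem 2. ∎

**Corollary.** In stochastic games, percentile queries with three constraints are undecidable for every payoff function considered in [1].

*Proof.* We express $\Diamond T_i$ in dimension $i$, with all unspecified weights zero. For sup, put weight $1$ on the loop at $T_i$ and use threshold $1$. For the truncated sum, use target $T_i$ and bound $0$. For inf, liminf, limsup, mean payoff and discounted sum, put weight $-1$ on the loops at the other three sinks and use threshold $0$. ∎

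## 5. One-dimensional MDPs

Each construction in this section adds random exits to $N$, with a fixed probability of continuing after each step. A strategy of the new MDP induces a strategy of $N$. Expectations of $b_t$, $m_t$ and $x_t$ refer to $N$ under that strategy.

A run is *consistent* with a strategy if all its finite prefixes have positive probability.

### 5.1 Proof of Theorem 1(c) and (d)

Assume $p\ge2$, and start at $\mathsf{write}$ with register $B$. Put
$$\nu=\lambda,\qquad\gamma=(\beta-1)/q,\qquad\alpha=\gamma B\in(0,1),\qquad g=d+b/4\in[0,q].$$
Choose a rational $H>X$ with $\gamma\lambda H>4$.

Define an MDP $M$ whose weights are the digits of $N$. After each action:

- with probability $\lambda$, it continues as $N$ does;
- with probability $(1-\lambda)g/q$, it enters a *good* sink with loop weight $0$;
- otherwise it enters a *bad* sink with loop weight $(\beta-1)H$.

An exit occurs almost surely. A good exit after step $t$ gives $Z\le B$ exactly when $x_t\ge0$. A bad exit gives $Z\le B$ exactly when $x_t\ge H$.

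A strategy that keeps the register in $I$ has $\sum_t\lambda^td_t=B$ in $N$. It therefore achieves
$$\mathbb P[Z\le B]=\sum_{t\ge1}\lambda^{t-1}(1-\lambda)\frac{\mathbb Eg_t}q=\alpha+\frac\gamma4\sum_{t\ge1}\lambda^t\,\mathbb Eb_t.\tag{8}$$

**Lemma 4.** If $\mathcal A$ is negative, every strategy of $M$ has $\mathbb P[Z\le B]\le\alpha$. If equality holds, every consistent run of $N$ has discounted sum $B$.

*Proof.* Put $U_s(x)=0$ for $x<0$, and
$$U_s(x)=\tfrac12x+\tfrac12\min(x,X)+\tfrac\lambda4G_s(x)\qquad(x\ge0).$$
A number that spells a word is at least $\lambda$. Hence $U_s(x)\ge x/4$ for $x\ge0$.

For a step with $x'\ge0$ we have
$$\lambda\,(d+\min(x',X))\le\min(x,X)-\lambda m .$$
Indeed, $\lambda(d+x')=x$ and $\lambda(q-1+X)=X$, and a misread with $x'\ge0$ has $x'\ge X+1$ and $d\le q-2$. Combining this with (2), the terms in $m$ cancel and we obtain
$$\lambda\Big(g+\sum_{s'}\delta(s,a,s')U_{s'}(x')\Big)\le U_s(x).\tag{9}$$

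Let $V_s(x)$ be the supremum of $\mathbb P[Z\le x]$ from a state $s$ of $N$, played in $M$. Let $\Delta=\sup_{s,x}(V_s(x)-\gamma U_s(x))^+\le1$. There are three cases for the first action.

- If $x'<0$, the success probability is $0$, because all weights are nonnegative. This is strictly below $\gamma U_s(x)$ when $x>0$.
- If $x'\ge H$, then $x\ge\lambda H$ and $\gamma U_s(x)>1$. So the success probability is strictly below $\gamma U_s(x)$.
- If $0\le x'<H$, the success probability is at most $\gamma\lambda g+\lambda\sum_{s'}\delta(s,a,s')V_{s'}(x')$. By (9), this is at most $\gamma U_s(x)+\lambda\Delta$.

Thus $\Delta\le\lambda\Delta$, so $\Delta=0$. Since $\gamma U_{\mathsf{write}}(B)=\alpha$, the first claim follows.

Suppose a strategy attains $\alpha$. By Lemma 2, the register is never $0$. Consider a history after which $x>0$ and the conditional success probability equals $\gamma U_s(x)$. Every action then used with positive probability must fall in the third case, and equality must hold again at each of its successors. By induction, the register stays in $(0,H)$ on every consistent run of $N$. It is bounded, so the sum is $B$. ∎

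If $\mathcal A$ is positive, the honest sequence achieves more than $\alpha$, by (8). Together with Lemma 4, this proves (c).

Following that sequence for $n$ steps and then playing a memoryless strategy changes the probability by at most $\lambda^n$. So a finite-memory strategy also achieves more than $\alpha$.

If $\mathcal A$ is negative, no finite-memory strategy achieves $\alpha$. Such a strategy has an ultimately periodic consistent run in $N$, and the sum of that run differs from $B$ by Lemma 2. This proves (d). ∎

### 5.2 Proof of Theorem 1(e)

Again start at $\mathsf{write}$ with register $B$. After each action, continue with probability $1/2$ and exit otherwise. With conditional probability $1/2+b/8$, the exit leads to a state with a loop for each digit in $D$. Otherwise it leads to a sink with weight $0$.

In the sink, $Z\ne B$ by Lemma 2. In the other state, the controller can obtain $Z=B$ exactly when $x_t\in I$. With optimal play after the exit,
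$$\mathbb P[Z=B]=\mathbb E\sum_{t\ge1}2^{-t}\Big(\frac12+\frac{b_t}8\Big)\mathbf 1[x_t\in I]\ \le\ \frac12+\frac18\,\mathbb E\sum_{t\ge1}2^{-t}(b_t-2m_t).$$
Equality holds for an honest sequence. By Lemma 3 with $\nu=1/2$, a probability above $1/2$ is achievable exactly when $\mathcal A$ is positive. ∎

### 5.3 Proof of Theorem 3

Here $p=1$ is allowed. We start at $s_0$, and the variable $r$ in the definition of CVaR supplies the initial register.

Put $\nu=\lambda/4$ and $K=X+3q$. For each state–action pair put
$$k=K-\tfrac83d-\tfrac12b\ \ge X.$$
After each action, continue with probability $1/4$. Otherwise take one of three equally likely exits. They charge $0$, $\beta X$ and $\beta k$, respectively, at the next step, and nothing afterwards.

For any strategy and any real $x_0=r$,
$$\mathbb E(Z-r)^+=\mathbb E\sum_{t\ge1}\nu^t\big[(-x_t)^++(X-x_t)^++(k_t-x_t)^+\big].$$
The bracket is at least $X+k_t-2x_t+\operatorname{dist}(x_t,I)$, with equality when $x_t\in I$.

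The sum $S=\sum_{t\ge1}\nu^tx_t$ converges, since $x_t=O(\beta^t)$. The register recurrence gives $S=\frac14(r+S)-\sum_t\nu^td_t$, that is,
$$2S=\tfrac23r-\tfrac83\sum_t\nu^td_t .$$
With $C=(X+K)\nu/(1-\nu)$, we obtain
$$\tfrac23r+\mathbb E(Z-r)^+\ \ge\ C+\mathbb E\sum_{t\ge1}\nu^t\big(\operatorname{dist}(x_t,I)-\tfrac12b_t\big),$$
with equality if the register stays in $I$.

We have $\operatorname{dist}(x_t,I)\ge m_t$. If $\mathcal A$ is negative, (3) shows that the left side is at least $C$ for every strategy and every $r$. If $\mathcal A$ is positive, an honest sequence, with $r$ equal to its initial register, makes the left side smaller than $C$. So $\mathrm{CVaR}_{2/3}(Z)<3C/2$ is achievable exactly when $\mathcal A$ is positive. ∎

## 6. Almost-sure queries and non-stochastic games

Assume $p\ge2$. We reduce from the halting problem for two-counter machines [16]. Adam writes a purported halting computation into one register. Eve challenges an error, and a second register decides the challenge.

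### 6.1 Measuring length with a register

Let $\rho=\log\beta/\log q\in(0,1)$. This number is irrational, because no positive power of $\beta$ is an integer. It does not change when $\lambda$ is replaced by a power.

**Lemma 5.** Let $n\ge1$ and $0\le k\le n$. A register $y$ starts at $0$. It receives $k$ freely chosen digits from $\{-q,\dots,q\}$, followed by $n-k$ zeros.

1. If $k<\rho n$, no choice ends with $y\in[\frac12,p]$.
2. If $k\ge\rho n$, some choice ends with $y\in(\frac12,p)$ and keeps $y$ in $I$ throughout.

*Proof.* If $k=0$, the final value is $0$. Otherwise, by Lemma 1, it is an integer multiple of
$$\Delta=\beta^{n-k}p^{1-k}=p\,q^{\rho n-k}.$$
In case 1 we have $\Delta>p$, which proves the claim.

In case 2, irrationality of $\rho$ gives $\Delta<p$. The largest multiple $y^*$ of $\Delta$ below $p$ is at least $p/2\ge1$. By Lemma 1, $k$ steps suffice to reach $\lambda^{n-k}y^*$ while staying in $I$. The zeros then increase the register to $y^*<p\le X$. ∎

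For integers $i<j$, define $i\circ j=i+\lceil\rho(j-i)\rceil\in(i,j]$. Fix an integer $K$ with $\rho(1-\rho)K\ge4$.

**Lemma 6.** Let $i<j\le k<l$, with $j-i$ and $l-k$ divisible by $K$. Then
$$j-i=l-k\iff\big|\,(i\circ j)\circ(k\circ l)-(i\circ l)\,\big|\le1 .$$

*Proof.* We have $i\circ j=(1-\rho)i+\rho j+e$ for some $e\in[0,1)$. So the integer inside the absolute value equals
$$\rho(1-\rho)\big((j-i)-(l-k)\big)+e',\qquad -1<e'<2 .$$
The first term is $0$ if the lengths agree. Otherwise its absolute value is at least $4$. ∎

### 6.2 Encoding computations

We use words over a product alphabet, viewed as parallel tracks. A *block* $(i,h,j)$, where $i<h\le j$, occupies positions $i+1,\dots,j$ of one track. Flags mark its first position, its last position, and its *cut* $h$. Blocks on the same track are disjoint. A block is *correct* if $h=i\circ j$.

**Lemma 7.** From a two-counter machine one can compute a regular language $\mathcal L$ of such words with this property: the machine halts if and only if some word of $\mathcal L$ has only correct blocks.

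*Proof.* The main track lists configurations. Instruction $\iota$ with counter values $n_1,n_2$ is written $\iota\,\mathtt a^{K(n_1+1)}\mathtt b^{K(n_2+1)}$. A finite automaton checks this format, the initial configuration, the final halting instruction, and the control flow, including zero tests.

It remains to compare the two runs of letters that represent a counter in consecutive configurations. For an increment, ignore the first $K$ letters of the later run. For a decrement, ignore the first $K$ letters of the earlier run. Require the remaining intervals $(i,j]$ and $(k,l]$ to be nonempty. The counter is updated properly exactly when their lengths agree.

For each such comparison, require four blocks on four separate tracks:
$$(i,h_1,j),\quad(k,h_2,l),\quad(h_1,h_3,h_2),\quad(i,h_4,l),\qquad\text{with }|h_3-h_4|\le1 .$$
They all lie within the two configurations. Separate tracks for the two counters and for odd and even steps therefore avoid overlaps, so sixteen tracks suffice. No other blocks are allowed.

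These requirements concern only the order and alignment of flags, so a finite automaton can check them. By Lemma 6, they can be met with correct blocks exactly when all the compared lengths agree. ∎

### 6.3 The game

Let $\Sigma$ be the alphabet of $\mathcal L$, and use the notation of Section 2. The game has two weights, with registers $x$ and $y$ starting at $B$ and $0$. Eve wins if $(Z_1,Z_2)=(B,0)$, that is, if both registers stay bounded. Put $R=\beta(X+1)+q$.

At specified moments, Eve may *claim* that one register lies in a specified rational interval $[r,r']$. Play then enters a final component where she chooses both weights forever. For the register in question she chooses from
$$\{(\beta-1)r+(r'-r)d/X:\ d\in D\}.$$
By (1), the possible discounted sums form exactly $[r,r']$. For the other register she has the corresponding digits for $[-R,R]$. So a false claim loses, and a true claim wins provided the other register is in $[-R,R]$.

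Until a claim is made, play proceeds in rounds as follows.

1. Adam chooses the digit for $x$. In the initial *writing phase*, he chooses any $d\in D$ and decides whether the phase ends after this round. Afterwards he announces a symbol $a\in\Sigma\cup\{\#\}$, and the digit is $d_a$.
2. If the symbol starts a block, Eve may challenge that block's cut as *early* or as *late*. She may challenge only once in a play.
3. The digit for $y$ is $0$, except in part of the challenged block $(i,h,j)$. After an early challenge, Adam chooses it from $\{-q,\dots,q\}$ at positions $i+1,\dots,h$. After a late challenge, Eve does so at positions $i+1,\dots,h-1$.
4. Both registers are updated. Eve may then *object* by claiming that $x\in[-R,-1]$ or that $x\in[X+1,R]$. After an early challenge, she may object in the same way about $y$.

There are two moments at which Eve must make a claim. At each she may object, or use the following alternative.

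- At the last position of a challenged block, she may claim $y\in[\frac12,p]$ after a late challenge. After an early challenge, she may claim $y\in[-R,\frac12]$ or $y\in[p,R]$.
- After $\#$, if the announced word is not in $\mathcal L$, she may claim $x\in[-R,R]$.

These rules need only finite control. Each round contains boundedly many successive choices. These fit into the $\ell$ steps that replace one step in Section 2, if $\ell$ is large enough. The result is an ordinary turn-based game with the original discount factor.

**Lemma 8.** If the machine halts, Adam has a winning strategy. Otherwise Eve has one.

*Proof.* A block of length $n=j-i$, with $k=h-i$, is correct exactly when $k-1<\rho n\le k$.

Suppose the machine halts. Take $u\in\mathcal L$ with only correct blocks. By Lemma 2, Adam can steer $x$ into $I_u$ and then announce $u\#$, keeping $x$ in $I$. After an early challenge, Lemma 5(2) lets him keep $y$ in $I$ and end in $(\frac12,p)$. After a late challenge, Lemma 5(1) prevents Eve from ending in $[\frac12,p]$. So Eve must eventually make a claim, and every claim available to her is false.

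Suppose the machine does not halt. Eve objects as soon as an objection is true. Under the strategy below, both registers are in $J$ before each round, and hence in $[-R,R]$ after it. So she can object whenever $x$ leaves $J$, or $y$ leaves $J$ after an early challenge, and all her true claims win.

If the writing phase lasts forever without an objection, then $x\in J$ and $y=0$ throughout, and she wins. Otherwise, let $x^*$ be the value of $x$ when that phase ends.

*Case 1: $x^*$ spells a word $u\in\mathcal L$.* Adam must follow $u\#$, since any other symbol takes $x$ out of $J$. Eve knows $u$ in advance, and by Lemma 7 it has an incorrect block. If that block has $k<\rho n$, she challenges it as early and wins by Lemma 5(1). Otherwise $k-1\ge\rho n$. She then challenges it as late and wins by Lemma 5(2), keeping $y$ in $I$.

*Case 2: $x^*$ spells no word of $\mathcal L$.* Eve never challenges. If Adam announces $\#$ with no objection available, then $x^*$ spells the announced word. That word is not in $\mathcal L$, so she wins. If play continues forever without an objection, both registers are bounded and she wins. ∎

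### 6.4 Proof of Theorem 1(a) and (b)

The equality $(Z_1,Z_2)=(B,0)$ is equivalent to
$$Z_1\ge B,\qquad Z_2\ge0,\qquad -Z_1-Z_2\ge-B .$$
Lemma 8 therefore proves the assertion about non-stochastic games.

Replace each choice of Adam by a uniformly random choice, obtaining an MDP $N'$. A run whose sums differ from $(B,0)$ has a finite prefix all of whose extensions have the same property. So a strategy meets the target almost surely exactly when all its consistent runs meet it.

A winning strategy of Eve does this. If instead Adam has a winning strategy, then playing it against any strategy of $N'$ produces a consistent run that misses the target. This proves (a).

For (b), start from this almost-sure exact-target problem, with a discount satisfying $\beta\ge10$ and $p\ge2$. Normalize each dimension in three steps, adjusting its target accordingly.

1. Scale the weights to integers.
2. Add a large integer $C$ to all weights to make them nonnegative. This adds $Cp/(q-p)$ to the target. Since $p/(q-p)\notin\mathbb Z[1/q]$, one of $C$ and $C+1$ puts the target outside $\mathbb Z[1/q]$. All finite discounted sums lie in that ring, so with this choice the register is never $0$.
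3. Scale the weights into $[0,q-1]$.

Call the resulting targets $B_1,B_2$. If either is outside $I$, the instance is trivially negative.

Otherwise apply the construction of Section 5.1, with bonus $0$, to both dimensions. Use one common exit event and independent good or bad outcomes in the two dimensions, so there are four sinks. Ask for a strategy with
$$\mathbb P[Z_i\le B_i]\ge\gamma B_i\qquad(i=1,2).$$

A strategy of $N'$ that meets both targets almost surely keeps both registers in $I$. It satisfies this query by (8).

Conversely, set $b=G=m=0$ in the proof of Lemma 4. That proof then uses only that the weights lie in $[0,q-1]$, that the target lies in $I$, and that the register is never $0$. Applied to each dimension, it shows that a strategy satisfying the query meets both targets on every consistent run of $N'$. This proves (b). ∎

## 7. The decidable case

Let $\beta\ge2$ be an integer. Scale all weights and thresholds to integers, and let $W$ be the largest absolute weight. The register started at a threshold $v$ is always an integer.

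Once its absolute value exceeds $W$, it diverges with constant sign, and this decides how $Z$ compares with $v$. If that never happens, then $Z=v$. So the events $Z\ge v$ and $Z=v$ are effectively $\omega$-regular, as is known from [17].

Multi-objective $\omega$-regular queries on MDPs, with strict or non-strict probability bounds, are decidable, and finite memory suffices for them [2]. Two-player games with $\omega$-regular objectives are also decidable [18]. This completes the proof of Theorem 1. ∎
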